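\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bE}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\ball}{\mathtt{Ball}}
\newcommand{\New}{\textnormal{\textsc{New}}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{The Curse of Dimensionality for Streaming Data\\ with Near-Duplicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to count and sample the distinct elements in a stream of $m$ points when nearby points represent the same element and no separation between elements is assumed. In constant dimension, polylogarithmic space is known to suffice. We prove that in Euclidean dimension $O(\log m)$ both problems need polynomial space. This remains true if the algorithm may enlarge the distance threshold by an arbitrary constant factor $c$, err by a factor $m^{o(1)}$, and make $m^{o(1)}$ passes over an insertion-only stream.

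In two settings we determine the best approximation factor for counting in polylogarithmic space, up to polylogarithmic factors. For records with a constant number of fields it is $m^{1/(2^{c+1}-1)}$. For general metric spaces accessed through a distance oracle, and even $c$, it is $m^{2/(c+2)}$. A single one-pass algorithm attains both bounds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A data stream may mention one entity many times, each time in a slightly different form: a customer record with one field mistyped, or a photograph that has been recompressed. To count the entities, or to sample one of them uniformly, an algorithm has to treat nearby items as equal without storing them.

The streaming versions of these two problems were introduced by D.~Chen and Zhang~\cite{CZ16} and by J.~Chen and Zhang~\cite{CZ18}. The latter paper obtains a sampler with polylogarithmic space in two situations. In the first, the dimension is constant and the dataset is arbitrary. In the second, the dimension is high, but different entities are far apart. This leaves the case of high-dimensional data whose entities are not cleanly separated.

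Some lower bounds are known for this case, but they concern fine distinctions, such as a $1.1$-approximation at an exact distance threshold~\cite{Zhang25}. In applications the threshold is itself only a rough guess. So we ask:
\begin{quote}
Can general high-dimensional datasets be handled in small space if we tolerate a large constant error in both the threshold and the answer?
\end{quote}
We show that they cannot, and in two settings we find the exact exponent of the error that small space forces.

\paragraph{The Noisy Data Model and Problems}
Let $S$ be a nonempty stream of at most $m$ points in a metric space, and let $\alpha$ be a distance threshold.

\begin{definition}[$F_0$ of a general dataset~\cite{CZ16,CZ18}]
$F_0(S,\alpha)$ is the least number of groups of diameter at most $\alpha$ into which $S$ can be partitioned.
\end{definition}

We relax both problems by a \emph{slack} $c\ge 1$ in the threshold and an \emph{approximation factor} $K\ge1$.

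\begin{definition}[estimator]
A \emph{$(c,K)$-estimator} returns a number $\hat F$ such that, with probability at least $2/3$,
\[ F_0(S,c\alpha)/K\le \hat F\le F_0(S,\alpha). \]
\end{definition}

\begin{definition}[sampler]
\label{def:sampler}
A \emph{$(c,K)$-sampler} returns a point $v\in S$ (or fails), so that for all $u\in S$,
\[
\Pr[v\in\ball(u,c\alpha)]\ge\frac{1}{K\cdot F_0(S,\alpha)}
\qquad\text{and}\qquad
\Pr[v\in\ball(u,\alpha)]\le\frac{K}{F_0(S,c\alpha)} .
\]
\end{definition}

Robust $\ell_0$-sampling on general datasets, as defined in~\cite{CZ18}, is the case $c=1$, $K=O(1)$. Given enough memory, both relaxed problems can be solved with $c=4$ and $K=1$: keep a maximal set of points at pairwise distance more than $2\alpha$, and return its size or a random member.

Our lower bounds are proved for the following decision problem. A $(c,K)$-estimator solves it with $G=K$.

\begin{definition}[gap problem]
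In the \emph{$(c,G)$-gap problem}, where $G\ge1$, the algorithm is given an integer $k$ in advance. With probability at least $2/3$ it must answer ``few'' if $F_0(S,\alpha)\le k$, and ``many'' if $F_0(S,c\alpha)>Gk$.
\end{definition}

Besides Euclidean space we consider \emph{records}. A record is a string of $r$ fields over an alphabet of size $\mathrm{poly}(m)$. The distance between two records is the number of fields in which they differ. For records we always take $\alpha=1$, so near-duplicates differ in one field.

\paragraph{Computational Models}
Algorithms are randomized, know $m$, and make $p$ passes over an insertion-only stream. For records and for Euclidean space, the only restriction is a memory of $s$ bits.

For general metric spaces we use the \emph{oracle model}. Points are opaque, the algorithm stores at most $s$ of them, and it learns the distances from each arriving point to the stored ones. Our lower bound in this model allows unlimited additional memory.

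All our lower bounds carry over to sliding windows of length $m$ and to streams with deletions.

\paragraph{Our Contributions}
We prove the following results.
\begin{enumerate}
\item \emph{High dimensions.} For every constant $c$, a $(c,K)$-estimator in Euclidean space of dimension $d=O(\log m)$ must have $K\cdot p\cdot s\ge m^{\Omega(1)}=2^{\Omega(d)}$. Thus an exponential dependence on the dimension is unavoidable on general datasets, whatever constant slack is allowed. See Section~\ref{sec:highD}.

\item \emph{Records.} For constant integers $r>c\ge1$, the best approximation factor with polylogarithmic space and passes is
\[ K=\tilde\Theta\big(m^{1/(2^{c+1}-1)}\big). \]
So slack $2,3,4,\ldots$ costs $m^{1/7},m^{1/15},m^{1/31},\ldots$. The lower bound for arbitrary $c$ is the core of the paper and implies the first result. See Sections~\ref{sec:records} and~\ref{sec:alg}.

\item \emph{General metric spaces.} In the oracle model, for a constant integer $\rho\ge1$ and $2\rho\le c<2\rho+1$, the best factor with polylogarithmic space and passes is
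\[ K=\tilde\Theta\big(m^{1/(\rho+1)}\big). \]
See Sections~\ref{sec:metric} and~\ref{sec:alg}.

\item \emph{Sampling.} In all three settings, a $(c,K)$-sampler with constant $c$ must also have $K\cdot p\cdot s\ge m^{\Omega(1)}$. See Section~\ref{sec:sampling}.
\end{enumerate}
We do not determine the exponent for Euclidean space. Our bounds place it between $2^{-O(c^2)}$ and $O(1/c)$.

\paragraph{Related Work}
Zhang~\cite{Zhang25} extended~\cite{CZ16,CZ18} to general metric spaces. He gave algorithms that use roughly square-root space, with guarantees that depend on how close the dataset is to being cleanly separated. He also proved a square-root lower bound for a $1.1$-approximation on general datasets. This is the earlier result closest to ours. Later papers study other statistics of noisy streams~\cite{LZ26a,LZ26b,Zhang26}, or counting when the entities are nearly orthogonal~\cite{TCT26}. To our knowledge, no polynomial lower bound was known for insertion-only streams with a large slack.

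The published lower bounds for neighboring problems in high-dimensional insertion-only streams also stop at small constants, for example $1.085$ for facility location~\cite{CFJ22} and $1.10$ for minimum spanning tree~\cite{CCJ23}. For the diameter, polynomial lower bounds hold for every constant factor~\cite{KPSW25,PSW26}, but they need deletions, since the problem is easy without them. On the algorithmic side, counting or sampling the nonempty buckets of the consistent hashing of~\cite{CFJ22}, after dimension reduction, gives $K=\tilde O(m^{O(1/c)})$ in Euclidean space.

A record with two fields is an edge of a bipartite graph, and $F_0(S,1)$ is then the vertex cover number. See~\cite{AKL17} for that problem. Two fields can only give a slack below $2$, and our concern is to go past every constant.

We borrow several ideas. Priors with matching moments are standard in lower bounds for support size estimation~\cite{RRSS09,WY19}. Approximating the acceptance probability of a protocol by a polynomial in the intersection size is due to Razborov~\cite{Raz03}. The version we need is proved here by tensorizing a two-point inequality, as in the proof of hypercontractivity~\cite{Bec75}. Our algorithm is a variant of the estimator of Cormode, Dark and Konrad~\cite{CDK17} for the Caro--Wei bound, and its eviction rule also appears in~\cite{CVM22}. What we add is its analysis under slack and the proof that it is optimal.

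\paragraph{Techniques Overview}
A large slack defeats the usual reductions. If the stream is split between two players, the larger of their two $F_0$ values is already a $2$-approximation. Nor can we hide a few isolated points in a long stream. An algorithm finds them by sampling points and evicting each sample when a near-duplicate of it arrives. So a hidden point needs many near-duplicates, these need many more, and so on out to distance about $c$.

We build such a structure for records, one field at a time. The stream lists the root-to-leaf paths of many random trees. Almost all children of a node are copied from a fixed \emph{pool} of subtrees, and a few are newly generated. In the ``many'' case a typical node has a new child, so a constant fraction of the trees contain a record that is new in every field. In the ``few'' case new children are about as numerous, but they are concentrated under a small fraction of the parents. New siblings draw their own children from the same pool. Their records therefore line up, and can share groups.

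Three points make this work.
\begin{enumerate}
\item The two rules for generating the children of \emph{one} node are indistinguishable, with advantage $1/m^2$, to two players of whom one holds the children and the other holds the pool.
\item We change the rule one node at a time, from the top level down. Each step cuts the stream between the players at a different place. The order ensures that, at the node being changed, new and pooled subtrees have the same distribution.
\item The pool of each level must be large enough to pay for all the pools below it. The pool sizes therefore square from level to level, which produces the exponent $1/(2^{c+1}-1)$.
\end{enumerate}
The analysis of our algorithm shows that this squaring occurs in every hard instance for records. In the oracle model we can avoid it by designing a metric in which the labels of siblings cannot be compared.

\paragraph{Preliminaries}
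Table~\ref{tab:notation} lists the main notation. Logarithms are in base $2$, $m$ is sufficiently large, and $\tilde O$ and $\tilde\Theta$ hide factors polylogarithmic in $m$. A \emph{$j$-flat} is the set of records obtained by fixing all but $j$ fields, and a \emph{line} is a $1$-flat. A $j$-flat has diameter $j$.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\ \hline
$m$ & upper bound on the stream length\\
$\alpha$, $c$ & distance threshold, slack\\
$K$, $G$ & approximation factor, gap\\
$p$, $s$ & number of passes, space\\
$r$ & number of fields, or of tree levels\\
$\ball(u,\alpha)$ & points within distance $\alpha$ of $u$\\
$[n]$ & $\{1,\ldots,n\}$\\ \hline
\end{tabular}
\caption{Notation}
\label{tab:notation}
\end{table}

We use two classical inequalities.

\begin{lemma}[Chernoff bounds]
\label{lem:chernoff}
If $X$ is a sum of independent Bernoulli variables, then $\Pr[X\le \bE[X]/2]\le e^{-\bE[X]/8}$, and $\Pr[X\ge a]\le 2^{-a}$ for every $a\ge 6\bE[X]$.
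\end{lemma}

\begin{lemma}[A.~Markov]
\label{lem:markov}
A real polynomial $Q$ of degree at most $\ell$ satisfies $\max_{[0,\zeta]}|Q'|\le (2\ell^2/\zeta)\max_{[0,\zeta]}|Q|$.
\end{lemma}

\section{A Lower Bound for Records}
\label{sec:records}

The goal of this section is the following theorem.

\begin{theorem}
\label{thm:records}
Let $r\ge2$ and $c<r$. Every $p$-pass $s$-bit algorithm for the $(c,G)$-gap problem on records with $r$ fields satisfies
\[ G\cdot p\cdot s\ \ge\ m^{1/(2^r-1)}\big/(\log m)^{O(r)} . \]
This holds even under the promise that either $S$ is covered by $k$ lines, or $S$ contains more than $Gk$ records that pairwise differ in all $r$ fields.
\end{theorem}

\subsection{Hiding the Size of an Intersection}
\label{sec:comm}

For $z\in\mathbb C$ define a function $\mu_z$ on $\{0,1\}^2$ by
\[
\mu_z(0,0)=\tfrac12+z,\qquad \mu_z(1,0)=\mu_z(0,1)=\tfrac14-z,\qquad \mu_z(1,1)=z .
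\]
For $x,y\in\{0,1\}^N$ let $\mu_z^N(x,y)=\prod_i\mu_z(x_i,y_i)$. When $z\in[0,1/4]$ this is a probability distribution. Under it the bits of $x$ are independent with mean $1/4$, whatever $z$ is.

For a randomized two-party protocol $\Pi$ on inputs $x,y\in\{0,1\}^N$, consider the polynomial
\[ f_\Pi(z)=\sum_{x,y}\mu_z^N(x,y)\,\Pr[\Pi\text{ accepts }(x,y)] . \]
Public coins are allowed, and the output bit counts as communication.

\begin{lemma}
\label{lem:disc}
There is an absolute constant $\kappa\ge1$ such that every $C$-bit protocol $\Pi$ satisfies $|f_\Pi(z)|\le 2^{\kappa C|z|}$ for all complex $z$ with $|z|\le 1/\kappa$.
\end{lemma}

\begin{proof}
The case $z=0$ is trivial, so let $\eps=|z|>0$. Put $\theta=\kappa_1\eps$ and $q=1+\kappa\eps$, for constants $\kappa\ge4\kappa_1$ chosen below. Then $\theta\le1/4$ and $1<q\le2$.

Choose $\omega\in\mathbb C$ with $\omega^2=z/\eps-1/16$, so that $|\omega|<1.1$. Define a random pair $(\xi,\eta)\in\mathbb C^2$ as follows. It equals each of $(\frac12,0)$ and $(0,\frac12)$ with probability $(1-\eps)/2$. It equals each of $(\frac14+\omega,\frac14+\omega)$ and $(\frac14-\omega,\frac14-\omega)$ with probability $\eps/2$. Then $\bE[\xi]=\bE[\eta]=1/4$ and $\bE[\xi\eta]=z$, which are the moments of $\mu_z$.

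Take $N$ independent copies of this pair, and identify functions $a,b:\{0,1\}^N\to\mathbb C$ with their multilinear extensions. Comparing monomials gives
\begin{equation}
\label{eq:mix}
\bE[a(\xi)b(\eta)]=\sum_{x,y}\mu_z^N(x,y)\,a(x)b(y).
\end{equation}
We claim that
\begin{equation}
\label{eq:hyper}
\bE\big[|a(\xi)b(\eta)|^q\big]\le\sum_{x,y}\mu_\theta^N(x,y)\,|a(x)b(y)|^q .
\end{equation}

\emph{The case $N=1$.} Write $a_0=a(0)$, $a_1=a(1)$, $\Delta a=a_1-a_0$, $A_i=|a_i|^q$ and $\Delta A=A_1-A_0$, and likewise for $b$. By homogeneity assume $\max(|a_0|,|a_1|)=\max(|b_0|,|b_1|)=1$. Let $D=|\Delta a|^2+|\Delta b|^2\le8$ and $\phi(\xi,\eta)=|a(\xi)b(\eta)|^q$.

Let $P$ be the average of $\phi$ over the first two values of $(\xi,\eta)$, and $P'$ its average over the last two. The left side of \eqref{eq:hyper} is $P+\eps(P'-P)$. The right side is $P+J+\theta\,\Delta A\,\Delta B$, where
\[
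J=\frac{B_0}2\Big(\frac{A_0+A_1}2-\Big|\frac{a_0+a_1}2\Big|^q\Big)
 +\frac{A_0}2\Big(\frac{B_0+B_1}2-\Big|\frac{b_0+b_1}2\Big|^q\Big).
\]

We first show that $P'-P\le\kappa_0D$ for an absolute constant $\kappa_0\ge1$. If $D>1/100$, this holds because $P'$ is bounded by an absolute constant. If $D\le1/100$, then $|a(\xi)|$ and $|b(\eta)|$ lie in $[0.7,1.2]$ whenever $|\xi|,|\eta|\le2$. On this region $\phi$ is a smooth function of four real variables, with second derivatives $O(D)$ uniformly in $q$. Both $P$ and $P'$ average $\phi$ over two points with midpoint $(\frac14,\frac14)$. Hence both equal $\phi(\frac14,\frac14)+O(D)$.

Next, $w\mapsto|w|^q$ is continuously differentiable, and for $0<|w|\le1$ its Hessian has eigenvalues at least $q(q-1)|w|^{q-2}\ge q-1$. So $|w|^q-\frac{q-1}2|w|^2$ is convex on the unit disc, which gives
\[ J\ge\frac{q-1}{16}\big(B_0|\Delta a|^2+A_0|\Delta b|^2\big). \]

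It remains to check that $\eps\kappa_0D\le J+\theta\,\Delta A\,\Delta B$. Set $\kappa_1=32\kappa_0$ and $\kappa=4096(\kappa_0+2\kappa_1)$.
\begin{itemize}
\item Suppose $A_0,B_0\le1/2$. Then $A_1=B_1=1$, so $\theta\,\Delta A\,\Delta B\ge\theta/4=8\kappa_0\eps\ge\eps\kappa_0D$.
\item Otherwise assume by symmetry that $B_0>1/2$. If also $A_0>1/2$, then $B_0|\Delta a|^2+A_0|\Delta b|^2\ge D/2$. If $A_0\le1/2$, then $|\Delta a|\ge1-2^{-1/2}>1/4$, and the same sum is at least $1/32\ge D/256$. Either way,
\[ J\ge(q-1)D/4096=\eps\kappa_0D+2\theta D . \]
This suffices because $|\Delta A\,\Delta B|\le4|\Delta a||\Delta b|\le2D$.
\end{itemize}

\emph{General $N$.} Condition on the first $N-1$ pairs. By the case $N=1$, the conditional expectation of $|a(\xi)b(\eta)|^q$ is at most
\[ \sum_{x_N,y_N}\mu_\theta(x_N,y_N)\,\big|a(\xi_1,\ldots,\xi_{N-1},x_N)\,b(\eta_1,\ldots,\eta_{N-1},y_N)\big|^q . \]
Applying the induction hypothesis to each of the four terms proves \eqref{eq:hyper}.

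\emph{Protocols.} Let $a$ and $b$ be the indicators of the two sides of a rectangle $R$. By \eqref{eq:mix}, Jensen's inequality and \eqref{eq:hyper}, we have $|\mu_z^N(R)|\le\mu_\theta^N(R)^{1/q}$. A deterministic protocol accepts on a union of at most $2^C$ disjoint rectangles. H\"older's inequality then gives
\[ |f_\Pi(z)|\le\sum_R\mu_\theta^N(R)^{1/q}\le2^{C(1-1/q)}\le2^{\kappa C\eps}. \]
A randomized protocol is an average of deterministic ones.
\end{proof}

We now obtain the two rules for choosing $z$. Under the first, $x$ and $y$ are usually disjoint. Under the second, they usually intersect.

\begin{lemma}
\label{lem:priors}
Let $\ell\le C$ and $N\ge32\kappa C\ell$ be positive integers. There are distributions $\nu^0,\nu^1$ on $[0,1/4]$ such that
\begin{enumerate}
\item[(a)] $\Pr_{\nu^0}[z\ne0]\le16\kappa C\ell/N$ and $\bE_{\nu^0}[z]\le4\ell^2/N$;
\item[(b)] $\Pr_{\nu^1}[z=4/N]\ge2/3$;
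\item[(c)] $|\bE_{\nu^0}[f_\Pi(z)]-\bE_{\nu^1}[f_\Pi(z)]|\le2^{-\ell}$ for every $C$-bit protocol $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\ell/(4\kappa C)$, $z_1=4/N$ and $\delta=\ell^2z_1/\zeta=16\kappa C\ell/N$. Then $\delta\le1/2$ and $z_1\le\zeta\le1/4$.

Consider the polynomials of degree at most $\ell$, with the maximum norm on $[0,\zeta]$. By Lemma~\ref{lem:markov}, the functional $Q\mapsto Q(z_1)-Q(0)$ has norm at most $2\delta$. By the Hahn--Banach and Riesz theorems, it is given by integration against a signed measure $\sigma_+-\sigma_-$ on $[0,\zeta]$ of total variation at most $2\delta$. Taking $Q=1$ shows that $\sigma_+$ and $\sigma_-$ have the same mass $\beta\le\delta$. Writing $\mathbf 1_z$ for the unit mass at $z$, set
\[ \nu^0=\frac{\mathbf 1_0+\sigma_+}{1+\beta},\qquad \nu^1=\frac{\mathbf 1_{z_1}+\sigma_-}{1+\beta}. \]
Items (a) and (b) follow from $\beta\le\delta\le1/2$ and $\delta\zeta=4\ell^2/N$. By construction, every polynomial of degree at most $\ell$ has the same mean under $\nu^0$ and $\nu^1$.

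Lemma~\ref{lem:disc} gives $|f_\Pi|\le2^\ell$ on the disc $|z|\le4\zeta$. By Cauchy's estimate, the coefficient of $z^i$ in $f_\Pi$ has absolute value at most $2^\ell(4\zeta)^{-i}$. So on $[0,\zeta]$ the terms of degree above $\ell$ contribute at most $2^\ell\sum_{i>\ell}4^{-i}=2^{-\ell}/3$. This proves (c).
\end{proof}

\subsection{The Hard Streams}
\label{sec:hard}

Fix an algorithm as in Theorem~\ref{thm:records}, and set
\[ \ell=\lceil2\log m\rceil,\qquad C=2ps+\ell,\qquad B=\lfloor m^{1/(2^r-1)}\rfloor . \]
We assume, aiming at a contradiction, that
\begin{equation}
\label{eq:assume}
B>20\kappa\,G\,C\,2^r(4\ell^2)^{r-1}.
\end{equation}
Let $N_j=B^{2^{j-1}}$ for $j\in[r]$, and let $T=N_r$. Note that $N_1\cdots N_{j-1}=N_j/B$. By \eqref{eq:assume}, Lemma~\ref{lem:priors} applies with $N=N_j$. Call the resulting distributions $\nu_j^0$ and $\nu_j^1$.

\paragraph{Objects}
A \emph{level-$1$ object} is a symbol from $[m^3]$, and its only string is that symbol. For $j\ge2$, a \emph{level-$j$ object} is a symbol together with an ordered list of at most $N_{j-1}$ level-$(j-1)$ objects, its children. Its strings are the strings of its children, in order, each with the object's symbol appended as field $j$. So a level-$j$ object has at most $N_1\cdots N_{j-1}$ strings.

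Algorithm~\ref{alg:new} generates a random object. Its argument $b\in\{0,1\}$ selects one of the two rules.

\begin{algorithm}[t]
\DontPrintSemicolon
choose the symbol of the object uniformly from $[m^3]$\;
\If{$j\ge2$}{
 draw $z\sim\nu^b_{j-1}$\;
 draw $y$ from $\mu_z^{N_{j-1}}$ conditioned on $x=x^{j-1}$\;
 \For{each $i$ with $y_i=1$, in increasing order}{
  \lIf{$x^{j-1}_i=0$}{add the pooled object $O^{j-1}_i$ as a child}
  \lElse{add the result of a call to $\New(j-1,b)$ as a child}
 }
}
\caption{$\New(j,b)$}
\label{alg:new}
\end{algorithm}

\paragraph{Pools}
The pools are generated once, in the order $j=1,\ldots,r-1$. \emph{Pool $j$} consists of a vector $x^j\in\{0,1\}^{N_j}$ of independent bits with mean $1/4$, and an object $O_i^j$ for every $i$ with $x_i^j=0$. Each $O^j_i$ comes from an independent call to $\New(j,1)$, which uses only the earlier pools. The objects of pool $j$ have at most $N_1\cdots N_j=N_{j+1}/B$ strings in total.

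\paragraph{Streams}
To draw a stream from the distribution $\cS^b$, generate the pools, make $T$ independent calls to $\New(r,b)$, and list the strings of the resulting objects. The pools are generated with rule $1$ in both $\cS^0$ and $\cS^1$. The stream has at most $N_1\cdots N_r=B^{2^r-1}\le m$ records.

A \emph{level-$j$ address} is a tuple $(i_r,\ldots,i_j)\in[N_r]\times\cdots\times[N_j]$. The address $(i_r)$ names the $i_r$-th top-level call. The address $(i_r,\ldots,i_j)$ names the recursive call made by $(i_r,\ldots,i_{j+1})$ for the index $i_j$. An address is \emph{live} if its call is actually made. Calls made while generating the pools have no address. There are at most $m$ addresses of level $1$, and at most $m$ of all higher levels together.

\subsection{Analysis}

\begin{lemma}
\label{lem:many}
With probability at least $0.95$, a stream from $\cS^1$ contains at least $2^{-r}T$ records that pairwise differ in all fields.
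\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chernoff}, every $x^j$ has at least $N_j/8$ ones, except with probability $\sum_je^{-N_j/32}$. Fix pools with this property.

A call of level $j+1$ draws $z=4/N_j$ with probability at least $2/3$. In that case each $i$ with $x_i^j=1$ has $y_i=1$ independently with probability $16/N_j$. So the call makes a recursive call with probability at least $\frac23(1-e^{-2})>\frac12$. Following the first recursive call at every level, each top-level call reaches level $1$ with probability at least $2^{1-r}$, independently of the others.

Since $2^{1-r}T\ge B$, at least $2^{-r}T$ top-level calls reach level $1$, except with probability $e^{-B/8}$. Each of them yields a record all of whose symbols were chosen at live addresses. The at most $2m$ symbols chosen at live addresses are distinct, except with probability $2/m$. By \eqref{eq:assume}, the three failure probabilities add up to $o(1)$.
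\end{proof}

\begin{lemma}
\label{lem:few}
With probability at least $0.95$, a stream from $\cS^0$ is covered by $k=\lfloor20\kappa C(4\ell^2)^{r-1}T/B\rfloor$ lines.
\end{lemma}

\begin{proof}
A record corresponds to a chain of objects of levels $r,r-1,\ldots,1$. Let its \emph{type} be the lowest level $j$ at which the object of the chain was generated at a live address. We cover each record of type $j$ by the line through it whose free field is $j$.

If $j>1$, the first $j-1$ fields of such a record form a string of pool $j-1$. So these fields have at most $N_j/B$ possible values. The same is true for $j=1$, as $N_1/B=1$. In particular, the records of type $r$ need at most $T/B$ lines.

Now let $j<r$. Fields $j+1,\ldots,r$ are determined by the live address of level $j+1$ in the chain. That address made a recursive call, so it drew $z\ne0$. We bound the number of such addresses.

The address $(i_r,\ldots,i_{j+1})$ is live if and only if, for each $h=r-1,\ldots,j+1$, both $x^h$ and the vector $y$ of its level-$(h+1)$ ancestor have a one in position $i_h$. Different values of $h$ involve independent random choices. Given the earlier conditions, the condition for $h$ thus has probability $\bE_{\nu_h^0}[z]\le4\ell^2/N_h$. So the expected number of live addresses of level $j+1$ is at most $T(4\ell^2)^{r-1-j}$. Each of them draws $z\ne0$ with probability at most $16\kappa C\ell/N_j$.

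The expected number of lines is therefore at most
\[
\frac TB+\sum_{j=1}^{r-1}T(4\ell^2)^{r-1-j}\cdot\frac{16\kappa C\ell}{N_j}\cdot\frac{N_j}B
\ \le\ \frac TB\big(1+32\kappa C\ell(4\ell^2)^{r-2}\big)\ \le\ \frac TB\,\kappa C(4\ell^2)^{r-1}.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:hybrid}
The probabilities that the algorithm answers ``many'' on $\cS^0$ and on $\cS^1$ differ by at most $1/m$.
\end{lemma}

\begin{proof}
List the addresses of levels at least $2$ so that higher levels come first. In the $n$-th hybrid, the first $n$ addresses draw $z$ by rule $0$ when they are live, and all other addresses use rule $1$. The first hybrid is $\cS^1$ and the last is $\cS^0$. There are at most $m$ steps, so it suffices to bound the change in one step by $2^{-\ell}\le m^{-2}$.

Consider the step that changes the rule at an address $v$ of level $j+1$. In both hybrids, all addresses of level at most $j$ use rule $1$. Hence, given pools $1,\ldots,j-1$, the new children of $v$ and the objects of pool $j$ are independent samples from the same distribution, namely that of $\New(j,1)$.

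We construct a protocol in which Alice holds $x\in\{0,1\}^{N_j}$ and Bob holds $y\in\{0,1\}^{N_j}$. With public coins they generate
\begin{itemize}
\item pools $1,\ldots,j-1$, and $N_j$ independent samples $O_1,\ldots,O_{N_j}$ of $\New(j,1)$;
\item the vectors $x^{j+1},\ldots,x^{r-1}$;
\item the symbols and the choices of $z$ and $y$ at the proper ancestors of $v$, and the symbol of $v$.
\end{itemize}
None of this depends on $x^j$, and it determines whether $v$ is live.

Alice takes $x^j=x$ and the objects $O_i$ with $x_i=0$ as pool $j$. With private coins she generates the objects of the higher pools, and everything else in the stream apart from the children of $v$. If $v$ is live, Bob takes the objects $O_i$ with $y_i=1$ as its children. He can then write down the records below $v$, which form a contiguous segment of the stream. If $v$ is not live, his segment is empty.

Suppose that $z\sim\nu_j^b$ and $(x,y)\sim\mu_z^{N_j}$. Then $x$ is independent of $z$, so the triple $(x,z,y)$ has the distribution required by the construction. The objects $O_i$ with $x_i=y_i=1$ are used nowhere else, so they act as the results of the recursive calls of $v$. The players' stream is thus distributed exactly as the hybrid in which $v$ uses rule $b$.

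The players simulate the algorithm by exchanging its memory twice per pass, and accept if it answers ``many''. This takes at most $2ps+1\le C$ bits, so Lemma~\ref{lem:priors}(c) applies.
\end{proof}

The theorem follows by combining the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:records}]
Run the algorithm with the value $k$ of Lemma~\ref{lem:few}. By \eqref{eq:assume} we have $Gk<2^{-r}T$. So the algorithm answers ``many'' with probability at least $0.95\cdot\frac23>0.6$ on $\cS^1$, and at most $\frac13+0.05<0.4$ on $\cS^0$. This contradicts Lemma~\ref{lem:hybrid}. Hence \eqref{eq:assume} is false. Since $B\ge\frac12m^{1/(2^r-1)}$ and $C\le3ps\ell$, the bound follows.
\end{proof}

For an integer slack $c$ we apply the theorem with $r=c+1$. Any further fields can be filled with a constant symbol.

\section{High Dimensions}
\label{sec:highD}

Encoding each symbol by an error-correcting code transfers the bound to logarithmic dimension.

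\begin{theorem}
\label{thm:highD}
Let $c\ge1$. Put $r=\lfloor2c^2\rfloor+1$ for the Euclidean distance, and $r=\lfloor2c\rfloor+1$ for the Hamming distance. There are a dimension $d=O(r\log m)$ and a threshold $\alpha$ such that every $p$-pass $s$-bit algorithm for the $(c,G)$-gap problem on $\{0,1\}^d$ satisfies
\[ G\cdot p\cdot s\ \ge\ m^{1/(2^r-1)}\big/(\log m)^{O(r)} . \]
\end{theorem}

\begin{proof}
Assign to each of the $\mathrm{poly}(m)$ symbols a word in $\{0,1\}^n$, where $n=O(\log m)$, so that any two words differ in between $n/3$ and $2n/3$ positions. Random words have this property with high probability. Encode a record by concatenating the words of its fields.

Two records on a line are now at Hamming distance at most $2n/3$. Two records that differ in all fields are at Hamming distance at least $rn/3$. Take $\alpha=2n/3$ for the Hamming distance and $\alpha=\sqrt{2n/3}$ for the Euclidean distance. By the choice of $r$, pairs of the first kind are within distance $\alpha$, and pairs of the second kind are at distance more than $c\alpha$. So the algorithm solves the promise problem of Theorem~\ref{thm:records}.
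\end{proof}

For constant $c$ the bound is $m^{\Omega(1)}=2^{\Omega(d)}$. The theorem also applies when $c$ grows with $m$. If $G$, $p$ and $s$ are all polylogarithmic, it forces $r\ge(1-o(1))\log\log m$. The slack must then be $\Omega(\sqrt{\log\log m})$ in Euclidean space and $\Omega(\log\log m)$ in Hamming space.

\begin{remark}
Let $\mathrm{rad}_k$ be the optimal radius of $k$-center clustering. Any number between $\mathrm{rad}_{Gk}$ and $c\cdot\mathrm{rad}_k$ solves the $(2c,G)$-gap problem, by comparison with $c\alpha$. So in high dimensions, estimating just the \emph{value} of $k$-center requires $ps\ge k^{\Omega(1)}$, even with arbitrary constant errors in both the radius and the number of centers.
\end{remark}

\section{General Metric Spaces}
\label{sec:metric}

In the oracle model the exponent decays only like $1/c$.

\begin{theorem}
\label{thm:metric}
Let $r\ge2$ be an integer and let $c<2r-1$. In the oracle model, every $p$-pass algorithm for the $(c,G)$-gap problem that stores at most $s\ge1$ points satisfies
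\[ G\ \ge\ \frac{m^{1/r}}{40\,(3rps)^r}. \]
\end{theorem}

\paragraph{The Hard Streams}
Let $t=\lfloor m^{1/r}\rfloor$, $b=2rps$ and $T=\lfloor t/(10b)\rfloor$. We may assume $T\ge1$, since otherwise the claimed bound is below $1$.

Take $t$ complete $t$-ary trees, with leaves at level $1$ and roots at level $r$. The stream consists of the $t^r$ leaves from left to right. Give each node of levels $1,\ldots,r-1$ an independent uniform label from $[b]$. Then, in each of the first $T$ trees, choose a uniformly random leaf, and overwrite the $r-1$ labels on its path by a special label $*$.

Fix $\tau\in\{0,2\}$. For nodes $x,y$ of the same level define
\[
\delta(x,y)=\begin{cases}
1&\text{if their labels differ,}\\
\tau&\text{if $x\ne y$ and both labels are $*$,}\\
0&\text{otherwise.}
\end{cases}
\]
This function satisfies the triangle inequality. Write $u_j$ for the level-$j$ ancestor of a leaf $u$. For leaves $u\ne v$, let $h(u,v)$ be the largest $j$ with $u_j\ne v_j$, and define
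\[ d(u,v)=1+\sum_{j<h(u,v)}\delta(u_j,v_j). \]
Thus the labels of $u_j$ and $v_j$ are compared only when these nodes have different parents. The threshold is $\alpha=1$.

\begin{lemma}
\label{lem:ismetric}
The function $d$ is a metric. If $\tau=0$ then $F_0(S,1)\le(b+1)^{r-1}$. If $\tau=2$ then $F_0(S,c)\ge T$.
\end{lemma}

\begin{proof}
Let $u,v,w$ be distinct leaves and let $h=h(u,w)$. Then
\[ d(u,w)\le1+\sum_{j<h}\delta(u_j,v_j)+\sum_{j<h}\delta(v_j,w_j). \]
If $h(u,v)\ge h$, the first sum is at most $d(u,v)-1$. Otherwise it equals $d(u,v)-1$ plus one term that compares two siblings. At most one of the siblings is starred, so the sum is at most $d(u,v)$. The second sum is bounded in the same way. At least one of $h(u,v)$ and $h(v,w)$ is at least $h$, so $d(u,w)\le d(u,v)+d(v,w)$.

If $\tau=0$, leaves with the same sequence of labels are at distance $1$. If $\tau=2$, the $T$ chosen leaves are at pairwise distance $2r-1>c$.
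\end{proof}

Say that a node is \emph{exported} if, just after some pass has processed the last leaf below its parent, the memory holds a leaf below the node. Say that a point is \emph{imported} into a node if it is in memory just before some pass reaches the first leaf below that node. Each node has at most $ps$ exported children and at most $ps$ imported points.

\begin{lemma}
\label{lem:export}
For either value of $\tau$, the probability that some starred node is exported is at most $1/10$.
\end{lemma}

\begin{proof}
Fix the coins of the algorithm and an index $i\in[T]$. Let $\pi_1,\ldots,\pi_r$ be the chosen path in tree $i$. Let $E_i$ be the event that some $\pi_j$ with $j<r$ is exported, and that no starred node is exported at an earlier moment.

Let $I$ be the instance, and let $I^-$ be obtained from it by restoring the original labels $\lambda_1,\ldots,\lambda_{r-1}$ on this path. The path is independent of $I^-$. Given $I^-$ and $\pi_{j+1}$, the node $\pi_j$ is uniform among $t$ children, at most $ps$ of which are exported in the run on $I^-$. So that run exports a node of the path with probability at most $rps/t$.

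Now fix an instance $I$ on which $E_i$ occurs, and consider the run on $I$ up to the first export of a starred node. Let $\Lambda_j$ be the set of level-$j$ labels of the points imported into $\pi_{j+1}$ during this time. Then $|\Lambda_j|\le ps$. The labels $\lambda_j$ are uniform and independent of $I$. So with probability at least $1-rps/b=1/2$, we have $\lambda_j\notin\Lambda_j$ for every $j$. We claim that in this case the runs on $I$ and $I^-$ agree up to that moment.

A distance depends on the label of $\pi_j$ only if one of its two points is below $\pi_j$ and the other is not below $\pi_{j+1}$. The point below $\pi_j$ cannot be the stored one, because $\pi_j$ has not yet been exported. So the stored point is the other one, and it was imported into $\pi_{j+1}$. Its level-$j$ label lies in $\Lambda_j$, and so differs from $\lambda_j$. That label is also not $*$, since then a starred node would have been exported earlier. The comparison therefore contributes $1$ in both instances, which proves the claim.

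It follows that $\frac12\Pr[E_i]\le rps/t$. Summing over $i$ gives at most $Tb/t\le1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Use the same labels, paths and coins for $\tau=0$ and $\tau=2$. The two runs agree until two starred nodes are compared. These nodes lie in different trees, so one of them must have been exported. By Lemma~\ref{lem:export}, the two answers agree with probability at least $9/10$.

Take $k=(b+1)^{r-1}$. By Lemma~\ref{lem:ismetric}, a correct algorithm must then have $Gk\ge T$. Finally, $T\ge t/(20b)\ge m^{1/r}/(40b)$ and $b+1\le3rps$.
\end{proof}

\section{A Matching Algorithm}
\label{sec:alg}

We now show that one pass suffices to attain the exponents of Theorems~\ref{thm:records} and~\ref{thm:metric}.

\begin{theorem}
\label{thm:alg}
Algorithm~\ref{alg:est} makes one pass and stores $O(\log^3m)$ points. It is
\begin{enumerate}
\item[(a)] a $\big(2\rho,\ O(m^{1/(\rho+1)}\log^3m)\big)$-estimator in every metric space, for all integers $\rho\ge1$;
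\item[(b)] a $\big(c,\ O(2^rr^2\,m^{1/(2^{c+1}-1)}\log^2m)\big)$-estimator on records with $r$ fields, for all integers $1\le c<r$.
\end{enumerate}
\end{theorem}

\paragraph{The Algorithm}
Each arriving point has a \emph{key}. In part (a) the key is its position in the stream. In part (b) it is the record itself, so that exact copies share a key. The algorithm subsamples the keys at every rate $2^{-i}$. In each subsample it estimates the number of points that have no later near-duplicate.

\begin{algorithm}[t]
\DontPrintSemicolon
$L\gets\lceil\log m\rceil+6$;\ \ $\lambda\gets\lceil12\log m\rceil$;\ \ $\hat F\gets1$\;
choose a pairwise independent hash function $g$ from keys to $\{0,\ldots,2^L-1\}$\;
open an empty buffer $R_{ij}$ for all $0\le i,j\le L$\;
\For{each arriving point $u$}{
 \For{each open buffer $R_{ij}$ such that $2^i$ divides $g(\mathrm{key}(u))$}{
  delete from $R_{ij}$ all points within distance $\alpha$ of $u$\;
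  insert $u$ into $R_{ij}$ with probability $2^{-j}$\;
  \lIf{$|R_{ij}|=\lambda$}{close $R_{ij}$ and set $\hat F\gets\max(\hat F,2^j\lambda/6)$}
 }
}
\Return $\hat F$\;
\caption{\textsc{Estimate}}
\label{alg:est}
\end{algorithm}

\paragraph{Correctness and Complexity}
Let $V$ be the set of keys in the stream, each identified with its point. For $u\in V$, let $\deg(u)$ be the number of keys within distance $\alpha$ of $u$, including $u$. Give $u$ the \emph{weight} $1/\deg(u)$, and let $W\ge1$ be the total weight. This is the Caro--Wei bound of the near-duplicate graph. The first lemma is essentially that of~\cite{CDK17}; we include a proof because keys may repeat.

\begin{lemma}
\label{lem:est}
With probability at least $2/3$, we have $\Omega(W/\log^2m)\le\hat F\le F_0(S,\alpha)$.
\end{lemma}

\begin{proof}
First fix $g$. Call an arrival of the $i$-th subsample \emph{current} until a later arrival of that subsample comes within distance $\alpha$ of it. Current arrivals are pairwise more than $\alpha$ apart, so there are never more than $F_0(S,\alpha)$ of them. If it were never closed, $R_{ij}$ would contain each current arrival independently with probability $2^{-j}$.

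By Lemma~\ref{lem:chernoff}, a buffer with $2^j\lambda/6>F_0(S,\alpha)$ is closed with probability at most $m2^{-\lambda}$. So the upper bound holds with probability $1-o(1)$.

Let $Z_i$ be the number of current arrivals at the end of the stream. If $Z_i\ge2\lambda$, take the largest $j$ with $2^{-j}Z_i\ge2\lambda$. Then $R_{ij}$ is closed with probability at least $1-e^{-\lambda/4}$, in which case $\hat F\ge Z_i/24$. Since always $\hat F\ge1$, with probability $1-o(1)$ we have $\hat F\ge Z_i/(2\lambda)$ for all $i$.

Now let $g$ be random. For some integer $0\le e\le\log m$, the set $V_e=\{u:2^e\le\deg(u)<2^{e+1}\}$ satisfies $2^{-e}|V_e|\ge W/(\log m+1)$. Put $i=e+6$ and $M=2^{-i}|V_e|$. If $M<32$, then $W=O(\log m)$ and $\hat F\ge1$ suffices.

Otherwise, by Chebyshev's inequality, the $i$-th subsample contains at least $M/2$ keys of $V_e$ with probability at least $7/8$. In expectation, at most $M/32$ of them have another sampled key within distance $\alpha$. So with probability at least $7/8$, at most $M/4$ do. The last arrival of each remaining key stays current. Hence $Z_i\ge M/4=\Omega(W/\log m)$ with probability at least $3/4$.
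\end{proof}

It remains to compare $W$ with $F_0(S,c\alpha)$. In a general metric space this is a standard ball-growing argument.

\begin{lemma}
\label{lem:ball}
In every metric space, $F_0(S,2\rho\alpha)=O(m^{1/(\rho+1)}W\log m)$.
\end{lemma}

\begin{proof}
Let $A=m^{1/(\rho+1)}$. Fix $u\in V$, and let $n_j$ be the number of keys in $\ball(u,j\alpha)$. Since $n_0\ge1$ and $n_{\rho+1}\le m$, some $j\le\rho$ has $n_{j+1}\le An_j$. Every key in $\ball(u,j\alpha)$ has degree at most $n_{j+1}$. So $\ball(u,\rho\alpha)$ has weight at least $1/A$.

Draw $\lceil AW\ln(2m)\rceil$ centers independently, in proportion to weight. With probability at least $1/2$, every $u$ is within distance $\rho\alpha$ of a center. The balls of radius $\rho\alpha$ around the centers have diameter at most $2\rho\alpha$.
\end{proof}

For records we grow flats instead of balls, and the size of a light flat is squared at each step.

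\begin{lemma}
\label{lem:flat}
For records with $r$ fields and integers $1\le c<r$, we have $F_0(S,c)\le2^{r+2}r^2\,m^{1/(2^{c+1}-1)}\,W$.
\end{lemma}

\begin{proof}
Let $A=m^{1/(2^{c+1}-1)}$. Call a flat \emph{heavy} if its weight is at least $1/(4r^2A)$. Each record lies in $2^r$ flats, so there are at most $2^r\cdot4r^2AW$ heavy flats. It therefore suffices to show that every $u\in V$ lies in a heavy $j$-flat with $j\le c$.

Suppose that $u$ does not. We construct $j$-flats $H_j\ni u$ for $j=0,\ldots,c+1$, such that the sizes $n_j=|H_j\cap V|$ satisfy $n_{j+1}>An_j^2$. Start with $H_0=\{u\}$.

For $j\le c$ the flat $H_j$ is not heavy, so at least $n_j/2$ of its records have degree more than $2r^2An_j$. Each of these lies on a line with more than $2rAn_j$ records of $V$. This exceeds $n_j$, so the free field of that line is not a free field of $H_j$. At least $n_j/(2r)$ of the records use the same new field. Their lines are disjoint, because the records differ in a free field of $H_j$. Freeing the new field gives a flat $H_{j+1}$ with
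\[ n_{j+1}>\frac{n_j}{2r}\cdot2rAn_j=An_j^2 . \]
As $n_0=1$, we obtain $n_{c+1}>A^{2^{c+1}-1}=m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
There are $O(\log^2m)$ buffers of $O(\log m)$ points each. Part (a) follows from Lemmas~\ref{lem:est} and~\ref{lem:ball}, and part (b) from Lemmas~\ref{lem:est} and~\ref{lem:flat}.
\end{proof}

Part (a) matches Theorem~\ref{thm:metric} with $r=\rho+1$, and part (b) matches Theorem~\ref{thm:records} with $r=c+1$.

\section{Distinct Sampling}
\label{sec:sampling}

The lower bounds extend to samplers, because a sampler can compare the dataset with a known number of added points.

\begin{theorem}
\label{thm:sampling}
Let $c$ be a constant, and consider a $p$-pass $(c,K)$-sampler with space $s$. In the settings of Theorems~\ref{thm:records} and~\ref{thm:highD},
\[ K^3\,p\,s\ \ge\ m^{1/(2^r-1)}\big/(\log m)^{O(r)} . \]
In the setting of Theorem~\ref{thm:metric} with constant $r$, we have $K^{r+2}(ps)^r=\Omega(m^{1/r})$.
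\end{theorem}

\begin{proof}
Take a hard instance of the gap problem of length at most $m/2$; we may assume $1\le k\le m/2$. Append $k$ \emph{markers}, at distance more than $c\alpha$ from each other and from all other points. For records, and for their encodings in Section~\ref{sec:highD}, use records made of reserved symbols. In Section~\ref{sec:metric}, use points at distance $2r$ from every other point. Run $\lceil4K\rceil\le5K$ independent copies of the sampler, and answer ``few'' if some copy returns a marker.

If $F_0(S,\alpha)\le k$, the extended stream has at most $2k$ groups. By the first condition of Definition~\ref{def:sampler}, each copy returns a marker with probability at least $1/(2K)$. So we answer ``few'' with probability at least $1-e^{-2}$.

If $F_0(S,c\alpha)>Gk$, the second condition shows that each copy returns a marker with probability at most $K/G$. For $G=15K^2$ we answer ``few'' with probability at most $1/3$.

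We have thus solved the hard instances with gap $15K^2$ and space $O(Ks)$, and the three theorems give the stated bounds.
\end{proof}

\section{Concluding Remarks}

Separation between entities cannot be replaced by slack in the threshold. On general high-dimensional datasets, counting and sampling need polynomial resources for every constant slack. For records, and for general metric spaces with even slack, Algorithm~\ref{alg:est} has the best possible exponent among estimators with polylogarithmic space and passes.

The main question left open is the Euclidean exponent, which lies between $2^{-O(c^2)}$ and $O(1/c)$. Our two tight results show that both exponential and polynomial decay occur in natural settings. Our bounds are also not tight for samplers, or in the oracle model when $\lfloor c\rfloor$ is odd.

\begin{thebibliography}{99}
\small

\bibitem{AKL17} S.~Assadi, S.~Khanna, and Y.~Li. On estimating maximum matching size in graph streams. In \emph{SODA}, 2017.

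\bibitem{Bec75} W.~Beckner. Inequalities in Fourier analysis. \emph{Annals of Mathematics}, 102(1), 1975.

\bibitem{CVM22} S.~Chakraborty, N.~V. Vinodchandran, and K.~S. Meel. Distinct elements in streams: An algorithm for the (text) book. In \emph{ESA}, 2022.

\bibitem{CZ16} D.~Chen and Q.~Zhang. Streaming algorithms for robust distinct elements. In \emph{SIGMOD}, 2016.

\bibitem{CZ18} J.~Chen and Q.~Zhang. Distinct sampling on streaming data with near-duplicates. In \emph{PODS}, 2018. arXiv:1810.12388.

\bibitem{CCJ23} X.~Chen, V.~Cohen-Addad, R.~Jayaram, A.~Levi, and E.~Waingarten. Streaming Euclidean MST to a constant factor. In \emph{STOC}, 2023.

\bibitem{CDK17} G.~Cormode, J.~Dark, and C.~Konrad. Independent set size approximation in graph streams. arXiv:1702.08299, 2017.

\bibitem{CFJ22} A.~Czumaj, A.~Filtser, S.~H.-C. Jiang, R.~Krauthgamer, P.~Vesel\'y, and M.~Yang. Streaming facility location in high dimension via geometric hashing. arXiv:2204.02095, 2022.

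\bibitem{KPSW25} S.~Khanna, A.~Padaki, K.~Singal, and E.~Waingarten. A polynomial space lower bound for diameter estimation in dynamic streams. In \emph{FOCS}, 2025.

\bibitem{LZ26a} K.~Liu and Q.~Zhang. Frequency moments in noisy streaming and distributed data under mismatch ambiguity. arXiv:2603.11216, 2026.

\bibitem{LZ26b} K.~Liu and Q.~Zhang. Statistics of similarity graphs in node-arrival streams. arXiv:2609.04505, 2026.

\bibitem{PSW26} A.~Padaki, K.~Singal, and E.~Waingarten. A near-optimal space lower bound for Euclidean diameter estimation in dynamic streams. arXiv:2609.19089, 2026.

\bibitem{RRSS09} S.~Raskhodnikova, D.~Ron, A.~Shpilka, and A.~Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM Journal on Computing}, 39(3), 2009.

\bibitem{Raz03} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izvestiya: Mathematics}, 67(1), 2003.

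\bibitem{TCT26} N.~Tsikouras, C.~Caramanis, and C.~Tzamos. MaxSketch: Robust distinct counting in streams via random projections. arXiv:2605.15571, 2026.

\bibitem{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Annals of Statistics}, 47(2), 2019.

\bibitem{Zhang25} Q.~Zhang. Robust statistical analysis on streaming data with near-duplicates in general metric spaces. In \emph{PODS}, 2025.

\bibitem{Zhang26} Q.~Zhang. Optimal passes and perfect sampling for similarity graph statistics. arXiv:2609.35798, 2026.

\end{thebibliography}

\end{document}
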